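\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Kahane's theorem\\ on Walsh series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Answering a question of Steinhaus, Helson showed in 1954 that a trigonometric series cannot have nonnegative partial sums unless its coefficients tend to zero \cite{hel}. Kahane carried this theorem over to Walsh series \cite{kah}. His proof, the only earlier one I know, follows Helson's plan: from a sequence of large coefficients it produces a nonzero measure that is both singular and absolutely continuous.

We give a direct proof of Kahane's theorem, in which each coefficient is estimated by cutting one integral in two. The same estimate yields a sharp quantitative complement. Kahane's paper also contains a separate construction of singular examples, in the manner of Katznelson \cite{kat}, which is not treated here.

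\vskip2mm

\textsc{Theorem} I (Kahane).--- \textit{Let $\sum_0^\infty c_nw_n$ be a Walsh series all of whose partial sums are nonnegative. Then $c_n\to0$.}

\vskip2mm

\textsc{Theorem} II.--- \textit{For such a series, normalized by $c_0=1$, put $a_k=\max\{|c_n|:2^k\le n<2^{k+1}\}$. a) For $0<\delta\le1$, there are at most $80\,\delta^{-3}$ indices $k$ with $a_k\ge\delta$. b) The exponent $3$ cannot be lowered: for every integer $q\ge2$ there is such a series with $a_k\ge1/(16q)$ for $0\le k<q^3$.}

\vskip2mm

We work on $\D=\{-1,1\}^{\{1,2,\ldots\}}$, with coordinates $r_1,r_2,\ldots$ and Haar probability measure $E\mapsto|E|$. The Walsh functions are taken in Paley's order, as in \cite{kah}:
$$
w_n=\prod r_j^{\alpha_j}\quad\hbox{for}\quad n=\sum\alpha_j2^{j-1},\quad \alpha_j\in\{0,1\}.
$$
A \textit{cell of rank $j$} is a set obtained by prescribing $r_1,\ldots,r_j$. Two cells are nested or disjoint, and each cell other than $\D$ is one half of a cell, its \textit{parent}. Put
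$$
S_p=\sum_{n<p}c_nw_n,\qquad M_k=S_{2^k},\qquad d_k=M_{k+1}-M_k .
$$
For $2^k\le p\le2^{k+1}$, the difference $S_p-M_k$ is $r_{k+1}$ times a function of $r_1,\ldots,r_k$. Changing the sign of $r_{k+1}$ thus turns $S_p$ into $2M_k-S_p$, and the hypothesis of Theorem I gives
$$
0\le S_p\le2M_k\qquad(2^k\le p\le2^{k+1}). \leqno(1)
$$
In particular $|d_k|\le M_k$. The next observation is a local form of inequality (4) in \cite{kah}.

\vskip2mm

\textsc{Lemma}.--- \textit{Under the hypothesis of Theorem I, if $2^k\le n<2^{k+1}$ and $I$ is a cell of rank $j\le k$, then}
$$
\Big|\int_Iw_nd_k\Big|\le2\,|I|\,\min_IM_k .
$$

\textbf{\textit{Proof}}. The integers $m$ that have the same digits $\alpha_{j+1},\alpha_{j+2},\ldots$ as $n$ form an interval $[p,p+2^j)\subset[2^k,2^{k+1})$. For these $m$, the function $w_nw_m$ is constant on $I$. For all other $m$, its integral over $I$ is zero. Hence, for every $x\in I$,
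$$
\int_Iw_nd_k=|I|\,w_n(x)\big(S_{p+2^j}(x)-S_p(x)\big),
$$
and by (1) this has modulus at most $2|I|M_k(x)$. \hfill$\square$

\vskip2mm

The $M_k$ form a martingale of mean $c_0$. We shall use a single fact about martingales \cite[Ch.~VII, \S4]{doo}.

\vskip2mm

\textbf{P.}\ \ A nonnegative martingale converges almost everywhere to an integrable function.

\vskip4mm

\textbf{\textit{Proof of Theorem }I}.

Let $2^k\le n<2^{k+1}$ and $\lambda\ge c_0$. The set $U=\{M_k>\lambda\}$ is a union of cells of rank $k$, and $U\neq\D$ because $M_k$ has mean $c_0$. Among the cells of rank at most $k$ that are at least half filled by $U$, take the maximal ones. They are disjoint, they cover $U$, and their total measure is at most $2|U|$. None of them lies inside $U$, for its parent would then be at least half filled. So each of them, $I$, contains a point where $M_k\le\lambda$, and by the Lemma it contributes at most $2\lambda|I|$ in modulus to the integral $c_n=\int w_nd_k$. Outside these cells $M_k\le\lambda$. Therefore
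$$
|c_n|\le\int_{\{M_k\le\lambda\}}|d_k|\;+\;4\lambda\,\big|\{M_k>\lambda\}\big| . \leqno(2)
$$

By P, the $M_k$ converge almost everywhere to some $f\in L^1$, so $d_k\to0$ almost everywhere. Since $|d_k|\le\lambda$ on $\{M_k\le\lambda\}$, the integral in (2) tends to $0$ as $k\to\infty$, by bounded convergence. Applying Fatou's lemma to the last term, we get
$$
\limsup_{n\to\infty}|c_n|\le4\lambda\,\big|\{f\ge\lambda\}\big|\le4\int_{\{f\ge\lambda\}}f .
$$
The right side tends to $0$ as $\lambda\to\infty$. \hfill$\square$

\vskip4mm

\textbf{Remark.}\ \ The way positivity enters, through (1) and the Lemma, is Kahane's. The rest of his argument extracts a weak limit of modulated martingale differences, proves it absolutely continuous by uniform integrability, and proves it singular by the Lebesgue decomposition. Inequality (2) replaces these three steps. It concerns only functions on a finite set, and part a) below deduces Theorem I from it again, without even using P.

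The covering is the stopping time of Calder\'on and Zygmund \cite{cz}, applied to the indicator of $U$. Controlling the mean of a martingale by truncation, with an error equal to $\lambda$ times the measure of a level set, is a known idea; see Az\'ema, Gundy and Yor \cite{agy}. It also underlies Gevorkyan's uniqueness theorems for Haar series. The passage to the limit is close in spirit to the theorem of Jones and Journ\'e on weak convergence in $H^1$ \cite{jj}. None of these results is used above. For trigonometric series, quantitative forms of Helson's theorem are due to Pigno and Smith and to Fournier; references are given in \cite{ohr}.

Helson needed only partial sums bounded in $L^1$. For Walsh series this is not enough. The expansion of $\prod(1+\frac12r_j)$ satisfies $S_{2^k+p}=M_k+\frac12r_{k+1}S_p$ for $0\le p<2^k$, so $\|S_p\|_1\le2$ for all $p$ by induction, yet every $r_j$ has coefficient $\frac12$.

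\vskip4mm

\textbf{\textit{Proof of Theorem }II}.

\vskip1mm

\textbf{\textit{Part a)}}

Put $\eps=\delta/8$ and $s=1-\eps$. Integrate (2) against the probability density $\eps\lambda^{-1-\eps}$ on $[1,\infty)$. Since $\int_0^\infty|\{M_k>\lambda\}|\,d\lambda=1$, we obtain
$$
a_k\le b_k+4\eps,\qquad\hbox{where}\quad b_k=\int|d_k|\,M_k^{-\eps}. \leqno(3)
$$
Here and below the integrands are taken to be $0$ where $M_k=0$; there $d_k=0$ as well. The binomial coefficients $\binom s{2m}$, $m\ge1$, are negative, so
$$
\frac{(1+t)^s+(1-t)^s}2\le1-\frac{s\eps}2\,t^2\qquad(|t|\le1).
$$
Taking $t=d_k/M_k$ and averaging over $r_{k+1}$ gives
$$
\frac{s\eps}2\int d_k^2M_k^{s-2}\le\int M_k^s-\int M_{k+1}^s . \leqno(4)
$$
In particular $\int M_k^s\le\int M_0^s=1$, and the Cauchy--Schwarz inequality gives $b_k^2\le\int d_k^2M_k^{s-2}$. Summing (4) over $k$, we find
$$
\sum_kb_k^2\le\frac2{s\eps}\le\frac{20}\delta .
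$$
By (3), $a_k\ge\delta$ forces $b_k\ge\delta/2$, which can happen at most $80\,\delta^{-3}$ times. \hfill$\square$

\vskip2mm

\textbf{\textit{Part b)}}

For a Walsh polynomial $P$, write $S_pP$ for its partial sums and $P^*=\max_p|S_pP|$. We begin with the classical complex Riesz products
$$
Z_j=\prod_{h=1}^j\Big(1+\frac iq\,r_h\Big),\qquad0\le j\le q^2,
$$
which satisfy $|Z_j|\le\sqrt e<2$. A partial sum of $Z_{j+1}$ is of the form $S_pZ_j$ or $Z_j+\frac iqr_{j+1}S_pZ_j$, so $Z_j^*\le4$ by induction. Let $X=\frac18\operatorname{Im}Z_{q^2}$. Then $X$ has mean zero, $X^*\le\frac12$, and all its coefficients have modulus at most $1/(8q)$. The coefficients of $r_1,\ldots,r_{q^2}$ are equal to $1/(8q)$.

Let $X_l$ be the copy of $X$ in the variables $r_{(l-1)q^2+1},\ldots,r_{lq^2}$, and put
$$
\Pi_0=1,\qquad\Pi_l=(1+X_1)\cdots(1+X_l)>0,\qquad\Sigma_l=\Pi_0+\cdots+\Pi_l .
$$
We split partial sums as in \cite{kat,kah}. The expansion of $\Pi_{l+1}$ consists of consecutive blocks of length $2^{lq^2}$: first $\Pi_l$, then $\Pi_l$ multiplied by each term of $X_{l+1}$ in turn. For $p\ge2^{lq^2}$, the sum $S_p\Pi_{l+1}$ is therefore made of $\Pi_l$, of $\Pi_l$ times a partial sum of $X_{l+1}$, and of at most one term of $X_{l+1}$ times a partial sum of $\Pi_l$. Thus
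$$
|S_p\Pi_{l+1}-\Pi_l|\le\frac12\,\Pi_l+\frac1{8q}\,\Pi_l^*\qquad(p\ge2^{lq^2}), \leqno(5)
$$
while $S_p\Pi_{l+1}=S_p\Pi_l$ for smaller $p$. Induction gives $\Pi_l^*\le2\Sigma_l$, and then (5) gives
$$
S_p\Pi_{l+1}\ge-\frac{\Sigma_l}{4q}\qquad(p\ge2^{lq^2}). \leqno(6)
$$

The required series is the polynomial $T=\Sigma_{2q-1}/(2q)$, whose constant term is $1$. If $2^{lq^2}\le p<2^{(l+1)q^2}$ with $0\le l<2q-1$, then by (6)
$$
2q\,S_pT=\Sigma_l+(2q-1-l)\,S_p\Pi_{l+1}\ge\frac12\,\Sigma_l>0 .
$$
All later partial sums equal $T$, which is positive. Finally, for $0\le k<q^3$ the function $w_{2^k}=r_{k+1}$ is a variable of some $X_l$ with $l\le q$. Its coefficient is $1/(8q)$ in each of $\Pi_l,\ldots,\Pi_{2q-1}$, and $0$ in the earlier products. Its coefficient in $T$ is therefore $(2q-l)/(16q^2)\ge1/(16q)$. \hfill$\square$

\end{document}
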